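# Short proofs of the capacity theorems for string-replication systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnoud, Schwartz and Bruck determined, for four string-replication rules, which seeds generate exponentially many words. We give a short, self-contained proof of their classification. Its longest part, the criterion for replication with a gap, reduces to asking whether one explicit infinite word has period $k$. We also reprove their remaining theorems. Three of these follow from a single description of the factors that a seed can generate.

## 1. The theorem and previous work

Fix integers $k,g\ge1$. In the following rules $|v|=k$ and $|w|=g$, the words $p,q$ are arbitrary, and $v^R$ is the reversal of $v$:

$$
\begin{array}{ll}
\text{end:}& pvq\to pvqv,\\
\text{tandem:}& pvq\to pvvq,\\
\text{reversed tandem:}& pvq\to pvv^Rq,\\
\text{gap:}& pvwq\to pvwvq.
\end{array}
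$$

For a chosen rule, write $x\Rightarrow y$, and call $y$ a *descendant* of $x$, if $y$ is obtained from $x$ in zero or more steps. If the seed $s$ has $N(n)$ descendants of length $n$, its *capacity* is

$$\operatorname{cap}(s)=\limsup_{n\to\infty}\frac{\log_2N(n)}{n}.$$

Let $A$ be the set of letters of $s$, and let $\delta=|A|$. A *factor* is a contiguous subword. A word $y$ has *period* $m$ if $y_i=y_{i+m}$ whenever both letters exist.

The main theorem of [1] is the four-part classification announced in its introduction. It consists of Theorems 1–3, 6, 8 and 14 there, where our $g$ is called $k'$.

**Theorem 1 (Farnoud–Schwartz–Bruck).** *Let $|s|\ge k$.*

* **(a) End.** *$\operatorname{cap}(s)=\log_2\delta$. The same holds if all block lengths $\ge k$ are allowed.*
* **(b) Tandem.** *$\operatorname{cap}(s)=0$. If all block lengths $\ge k$ are allowed and $\delta\ge2$, then $\operatorname{cap}(s)\ge\log_2\lambda$, where $\lambda>1$ solves $\lambda^{k+1}=\lambda+1$.*
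* **(c) Reversed tandem.** *Let $k\ge2$. If $\delta=1$, then $\operatorname{cap}(s)=0$. Otherwise $\operatorname{cap}(s)\ge1/k$.*
* **(d) Gap.** *Let $|s|\ge k+g$. If $s$ has period $\gcd(k,g)$, then $\operatorname{cap}(s)=0$. Otherwise $\operatorname{cap}(s)\ge1/k$.*

The hypothesis $k\ge2$ is not written in [1, Theorem 8], but it is necessary: for $k=1$ the reversed rule is the tandem rule. The bounds $1/k$ are implicit in the proofs in [1].

### Previous proofs

Numbering and comparisons below refer to the arXiv text [1], rather than the journal version [2]. I know of two later simplifications.

* The difference transform of Jain, Farnoud, Schwartz and Bruck [3] gives a very short proof of the first sentence of (b). I reproduce that proof and claim nothing new for it.
* The argument in [1] that pushes a letter to the end of a word was shortened by Ben-Tolila and Schwartz [4] for reverse-complement duplication. Yohananov and Schwartz [5] adapted it to the reversed rule. Both versions treat even and odd $k$ separately. This concerns Section 4 below.

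I know of no later simplification of the other parts of Theorem 1.

### What is new

The principal contribution is the proof of (d). The table lists the simplifications.

| Result | Proof in [1] | Proof here |
|---|---|---|
| (d) | A Hamming-distance lemma and its corollary; word equations for $k>g$ and for $k\le g$, on seeds of length $k+g$; a covering argument for longer seeds | One infinite word, for all parameters and all seeds at once |
| (c) | A run-by-run construction, a system of palindrome equations, and a reduction to seeds of length $k$ | One rotation |
| (b), lengths $\ge k$ | $k$ preparatory steps to create $0^k1$ or $10^k$, then a regular language | One preparatory step and Lemma 2 |
| (a) | An explicit schedule of $2k$ steps for each target block | One maximal choice |

Section 4 reproves the remaining theorems of [1], numbered 4, 10, 16 and 17. It also extends Theorem 17 to arbitrary $\gcd(k,g)$. No result of [1]–[5] is assumed. The auxiliary Hamming-distance bound and the computer enumerations of [1] are neither used nor reproved.

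## 2. Counting

Say that a word *appears* if it is a factor of a descendant of $s$. All rules except end replication are *local*: $x\Rightarrow y$ implies $pxq\Rightarrow pyq$. So, for a local rule, if $x$ appears, then every factor of a descendant of $x$ appears, and $\operatorname{cap}(s)\ge\operatorname{cap}(x)$.

A set of nonempty words is a *code* if different sequences of its members have different concatenations. The next lemma is the standard count of such concatenations.

**Lemma 2.** *For a local rule, suppose that $x$ appears and that $x\Rightarrow xc$ for every $c$ in a code $C$. If $\lambda>1$ and $\sum_{c\in C}\lambda^{-|c|}=1$, then $\operatorname{cap}(s)\ge\log_2\lambda$. In particular, if $C$ consists of two different words of length $k$, then $\operatorname{cap}(s)\ge1/k$.*

*Proof.* Let $s\Rightarrow pxq$. Rewriting the same occurrence of $x$ repeatedly gives all the words $pxc_1\cdots c_mq$ with $c_i\in C$, and these are distinct. Hence

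$$\sum_nN(n)\lambda^{-n}\ \ge\ \lambda^{-|pxq|}\sum_{m\ge0}\Big(\sum_{c\in C}\lambda^{-|c|}\Big)^m=\infty .$$

By the root test, $\limsup N(n)^{1/n}\ge\lambda$. For the last assertion take $\lambda=2^{1/k}$. ∎

## 3. Proof of Theorem 1

Inserted blocks are underlined.

### (d) Gap

Put $d=\gcd(k,g)$. A step moves each old letter by $0$ or $k$ places, and puts each copy $k+g$ places after its original. Both operations preserve positions modulo $d$. So if $s$ has period $d$, it has at most one descendant of each length, and its capacity is $0$.

Now suppose that $s$ does not have period $d$. Write $s=pvw$ with $|v|=k$ and $|w|=g$. Copying this $v$ repeatedly shows that every finite factor of the infinite word

$$y=p\,v\,w\,v\,v\,v\cdots$$

appears.

*The word $y$ does not have period $k$.* Suppose it does. Then its tail $t=vwvvv\cdots$ equals $vvv\cdots$, so $t=vwt$, and $t$ has period $k+g$. Since $y$ is periodic, it is itself a tail of $t$, so it too has period $k+g$. An infinite word with periods $m<n$ has period $n-m$, because $y_i=y_{i+n}=y_{i+n-m}$. By Euclid's algorithm $y$ has period $d$. So does its prefix $s$, a contradiction.

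Thus $y$ has two letters $a\ne b$ at distance $k$. They lie in a factor $a\alpha b\beta$ with $|\alpha|=k-1$ and $|\beta|=g-1$. Copying $a\alpha$ shows that $x=a\alpha b\beta a$ appears. Copying $a\alpha$ or $\alpha b$ in $x$ gives

$$x\to a\alpha\,b\beta\,\underline{a\alpha}\,a=x\,\alpha a,\qquad\quad x\to a\,\alpha b\,\beta a\,\underline{\alpha b}=x\,\alpha b .$$

Since $\alpha a\neq\alpha b$, Lemma 2 gives $\operatorname{cap}(s)\ge1/k$. ∎

Comparing copies made at neighbouring positions is the idea of [1, Lemma 12]. The word $y$ shows that one such comparison suffices, and it replaces the subsequent case analysis.

### (c) Reversed tandem

The case $\delta=1$ is clear. Otherwise $s$ has a factor $u=\alpha ab\beta$ of length $k$, with letters $a\ne b$. If $u$ is a palindrome, then $u\to uu$, and $uu$ contains the non-palindrome $b\beta\alpha a$. In either case some word $v\ne v^R$ of length $k$ appears, and hence so does $x=vv^R$. Copying either half of $x$ gives

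$$x\to v\,\underline{v^R}\,v^R=xv^R,\qquad\quad x\to vv^R\,\underline{v}=xv .$$

Apply Lemma 2. (The resulting words are those of [1, Lemma 7].) ∎

### (b) Tandem

For block length exactly $k$ we follow [3]. Identify $A$ with $\mathbb Z/\delta\mathbb Z$. A descendant $x$ is determined by its first $k$ letters, which never change, and its sequence of differences $x_{i+k}-x_i$. A step inserts $k$ zeros into this sequence. If $s$ has $h$ nonzero differences, a descendant of length $n$ is therefore determined by their $h$ positions. So $N(n)\le n^h$, and the capacity is $0$.

Now allow all block lengths $\ge k$, and let $\delta\ge2$. The descendant $ss$ has a factor $x$ of length $k+1$ whose first two letters differ. Write $x=av$ with $a$ a letter. Then $x\to xx$ and $x\to xv$. The words $x$ and $v$ begin with different letters, so they form a code. Apply Lemma 2, using $\lambda^{-k-1}+\lambda^{-k}=1$. ∎

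### (a) End

The upper bound $\log_2\delta$ is trivial for both versions, so it suffices to use block length $k$. Choose a descendant $x$ whose set $F$ of factors of length $k$ is as large as possible. If $u,v\in F$, then $x\Rightarrow xuv$. By maximality,

$$\text{every factor of } uv \text{ of length } k \text{ lies in } F. \tag{$*$}$$

Taking $u=v$ shows that $F$ is closed under rotation, so every letter of $A$ begins some member of $F$. By $(*)$, we may therefore delete the first letter of a member of $F$, append any letter of $A$, and remain in $F$. Doing this $k$ times shows that $F=A^k$. Hence $x\Rightarrow xz$ for every $m$ and all $\delta^{mk}$ words $z\in A^{mk}$, and the capacity is $\log_2\delta$. ∎

## 4. The remaining theorems

### 4.1 Dependence on the seed

As in [1, 4, 5], we push letters to the end of a word. For this purpose the reversed rule behaves like a gap rule with $g=k-1$. This observation removes the parity cases and lets one proof serve both rules.

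Consider either the gap rule, with $L=k+g$, or the reversed rule with $k\ge2$, for which we set $g=k-1$ and $L=k$. Let $|s|\ge L$ and $d=\gcd(k,g)$. Thus $d=1$ for the reversed rule. For $j\in\mathbb Z$, let $A_j$ be the nonempty set of letters of $s$ at positions congruent to $j$ modulo $d$.

**Theorem 3.** *A word appears if and only if it is a factor of a word in $(A_1A_2\cdots A_d)^*$.*

*Proof.* Call a word *good* if it has length at least $L$ and has the same sets $A_j$ as $s$. Steps preserve positions modulo $d$, so descendants of good words are good. This proves "only if".

For the converse we claim: *if $x$ is good and $a\in A_{|x|}$, then $x\Rightarrow ya$ for some good $y$.*

Call the number of letters to the right of an occurrence its *depth*. Some occurrence of $a$ in $x$ has depth divisible by $d$. A step that inserts its block at the right end raises this depth by $k$. By repeating such steps we can make the depth a positive multiple of $g$.

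An occurrence of depth $D\ge g$ can be copied $k+g$ places to its right:

* For the gap rule, copy any admissible block containing it. These blocks cover all but the last $g$ letters.
* For the reversed rule, copy the block that starts with it.

The word grows by $k$ letters, so the copy has depth $D-g$. Repeat until the depth is $0$, obtaining $ya$. This final $a$ is a new letter, so all letters of $x$ survive in $y$, at the same positions modulo $d$. Hence $y$ is good, which proves the claim.

Since $|y|\equiv|x|-1\pmod d$, iterating the claim and using locality gives a descendant of $s$ ending in any prescribed word of $A_{|s|-m}\cdots A_{|s|-1}A_{|s|}$, for any $m$. Every word in $(A_1\cdots A_d)^*$ is a factor of such a word. ∎

**Corollary 4.** *The capacity depends on $s$ only through $(A_1,\dots,A_d)$, and*

$$\operatorname{cap}(s)\le\frac1d\sum_{j=1}^d\log_2|A_j| .$$

*Proof.* If two seeds have the same sets $A_j$, each is a factor of a descendant of the other, so their capacities agree. The bound follows from $N(n)\le|A_1|\cdots|A_n|$. ∎

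For $d=1$, renaming letters shows that the capacity depends only on $\delta$. This gives Theorems 10 and 17 of [1]. (For the reversed rule with $k=1$, the capacity is always $0$.)

Theorem 16 of [1] assumes that, for some $a,b\in A$, the differences between positions of $a$ and positions of $b$ in $s$ miss a residue modulo $d$. Then some $A_j\ne A$, and the corollary gives its conclusion, $\operatorname{cap}(s)<\log_2\delta$. The De Bruijn graph and Perron–Frobenius argument of [1] is not needed.

### 4.2 Tandem replication with all block lengths

**Theorem 5 ([1, Theorem 4]).** *Allow tandem replication of blocks of every length, and let $\delta\ge2$. Then $\operatorname{cap}(s)\ge\log_2(1+r)$, where $r$ is the positive root of $r^\delta=\sum_{i=0}^{\delta-2}r^i$. In particular, $\operatorname{cap}(s)=1$ when $\delta=2$.*

*Proof.* We use the construction of [1], with Lemma 2 in place of its automaton and eigenvalue computation.

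Suppose a descendant has a prefix $sz$, where the letters of $z$ are distinct. Initially $z$ is empty. If $a\in A$ is missing from $z$, copy the block that runs from an occurrence of $a$ in $s$ to the end of $sz$. The result has prefix $sza$. So some ordering $x=a_\delta\cdots a_1$ of $A$ appears.

Write $a^+=\{a,aa,aaa,\dots\}$ and put

$$C=\bigcup_{j=2}^{\delta}a_j^+a_{j-1}^+\cdots a_1^+ .$$

Copying a suffix of $x$ and then single letters gives $x\Rightarrow xc$ for every $c\in C$. The set $C$ is a code, because in a concatenation its members end exactly where the maximal runs of $a_1$ end. For $\lambda=1+r$ we have $\sum_{m\ge1}\lambda^{-m}=1/r$, and therefore

$$\sum_{c\in C}\lambda^{-|c|}=\sum_{j=2}^{\delta}r^{-j}=1 .$$

Apply Lemma 2. When $\delta=2$ we have $r=1$, which meets the trivial upper bound. ∎
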